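\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Limits of homeomorphisms and homogeneity]{Limits of homeomorphisms and countable dense homogeneity of continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem going back to Ungar asks whether every $2$-homogeneous continuum is $n$-homogeneous for all $n$, and hence countable dense homogeneous. We show that $3$-homogeneity implies countable dense homogeneity for every continuum that has a homeomorphism with an attracting fixed point, in particular for connected boundaries of hyperbolic groups. This follows from an extension of Tits' classification of $3$-transitive groups beyond local compactness: on a continuum other than the circle, a closed $3$-transitive group containing such a homeomorphism is a M\"obius group or is highly transitive. We also show that a closed $2$-transitive group preserving a probability measure has a comeager class of countable dense sets, and we give a necessary condition for a counterexample to Ungar's problem. The problem itself remains open.
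\end{abstract}
\maketitle

\section{Introduction}

Projective Fra\"iss\'e limits, introduced by Irwin and Solecki \cite{IS}, turn amalgamation of finite structures into homogeneity of continua. Codenotti and Kwiatkowska \cite{CK} used them to construct the generalized Wa\.zewski dendrites and to show that any two countable dense sets of endpoints of such a dendrite are equivalent under a homeomorphism, recovering a result from \cite{CD}. In arguments of this kind, homogeneity for countable dense sets comes from control over finite configurations of every size. We ask when control over configurations of one bounded size is enough.

A space is \emph{$n$-homogeneous} if its homeomorphism group is transitive on the subsets with $n$ elements. It is \emph{countable dense homogeneous} if this group is transitive on the countable dense subsets. Ungar \cite{U75,U78} proved that a continuum is countable dense homogeneous exactly when it is $n$-homogeneous for all $n$. The question whether an $n$-homogeneous continuum, $n\geq2$, must be $(n+1)$-homogeneous goes back to this work; see \cite{HvM} for a survey of the area. The closest earlier result is due to Kennedy \cite{Ke}. She showed that a $2$-homogeneous continuum is strongly locally homogeneous, and so countable dense homogeneous, provided that some nontrivial homeomorphism is the identity on a nonempty open set.

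The question makes sense for every closed subgroup $G$ of $\Homeo(X)$. For locally compact $G$, the $2$-transitive actions on continua were classified by Tits \cite{Ti}; see Kramer \cite{Kr}. Giblin and Markovic \cite{GM} classified the closed transitive groups on the circle that contain a nontrivial path, by an induction on the degree of transitivity. Related problems on manifolds are studied in \cite{KT,LR}.

We work on an arbitrary continuum, and assume neither that $G$ contains paths nor that it contains elements of proper support. A point is \emph{stable} for a homeomorphism $\gamma$ if the family $\{\gamma^j\mid j\geq0\}$ is equicontinuous at that point, and \emph{unstable} otherwise. A homeomorphism of a continuum with an attracting fixed point has points of both kinds (Example \ref{ex: attracting}). Our main result is the following.

\begin{thm}\label{thm: main}
Let $X$ be a continuum other than the circle and let $G$ be a closed $3$-transitive subgroup of $\Homeo(X)$. Suppose that some element of $G$ has both a stable point and an unstable point. Then one of the following holds:
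\begin{enumerate}
\item $X$ is a sphere, and $G$ is conjugate to the group of M\"obius transformations or to its identity component;
\item $G$ is $n$-transitive for every $n$, and it acts transitively on the countable dense subsets of $X$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor: main}
Let $X$ be a $3$-homogeneous continuum. Then $X$ is countable dense homogeneous in each of the following cases:
\begin{enumerate}
\item some homeomorphism of $X$ has both a stable and an unstable point;
\item some homeomorphism of $X$ has an attracting fixed point;
\item $X$ is the boundary of a hyperbolic group, or more generally carries a convergence action with a loxodromic element.
\end{enumerate}
\end{cor}

An attracting fixed point rules out an invariant probability measure. When such a measure exists we obtain a generic form of countable dense homogeneity, this time from $2$-transitivity alone. The conclusion has the same form as in \cite{CK}, since the endpoints of a generalized Wa\.zewski dendrite are comeager.

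\begin{thm}\label{thm: measure}
Let $X$ be a continuum and let $G$ be a closed $2$-transitive subgroup of $\Homeo(X)$ that preserves a Borel probability measure. Then $G$ has a comeager orbit in $X^m$ for every $m$. Moreover there is a comeager set of sequences in $X^\omega$ whose ranges are dense and all lie in one $G$-orbit.
\end{thm}

Both proofs use sequences of homeomorphisms that identify points in the limit. If the graphs of $g_k\in G$ converge in the Hausdorff metric, the \emph{kernel} of the sequence is the set of pairs $(x,y)$ for which there are $x_k\to x$ and $y_k\to y$ with $\lim g_kx_k=\lim g_ky_k$. For a relation $Z$ on $X$ put $\|Z\|=\sup\{d(x,y)\mid(x,y)\in Z\}$. Our last result needs no dynamical assumption.

\begin{thm}\label{thm: chains}
Let $X$ be a continuum other than the circle and let $G$ be a closed $2$-transitive subgroup of $\Homeo(X)$ that fails to be $n$-transitive for some $n$. Then for every $\varepsilon>0$ there is $\delta>0$ with the following property. If $Z_1,\ldots,Z_r$ are kernels whose composition satisfies $\|Z_1\cdots Z_r\|<\delta$, then all classes of the equivalence relation that they generate have diameter at most $\varepsilon$.
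\end{thm}

These results fall short of a solution of Ungar's problem. We do not know how to remove the assumption on stable points from Theorem \ref{thm: main}, nor how to pass from $2$-transitivity to $3$-transitivity under that assumption.

In Section 2 we recall the Effros theorem and give a criterion for raising the degree of transitivity. Kernels are studied in Section 3. Section 4 contains the proofs of Theorem \ref{thm: main} and Corollary \ref{cor: main}, and Section 5 those of Theorems \ref{thm: measure} and \ref{thm: chains}.

\section{Approximate Moves and Open Orbits}

Throughout the paper $(X,d)$ is a continuum, that is, a compact connected metric space with more than one point. The group $G$ is a closed subgroup of $\Homeo(X)$ with the topology of uniform convergence, so it is Polish.

\begin{defn}
Let $X^{(n)}$ be the space of $n$-tuples of distinct points of $X$. The group $G$ is \emph{$n$-transitive} if it is transitive on $X^{(n)}$, and \emph{highly transitive} if this holds for every $n$. A tuple is \emph{$\varepsilon$-separated} if any two of its entries are at distance greater than $\varepsilon$.

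For $g\in G$ put $\|g\|=\max_x d(gx,x)$, and let $U_\varepsilon=\{g\in G\mid\|g\|<\varepsilon\}$. For $s,t\in X^m$ we write $s\to_\varepsilon t$ if $t\in\overline{U_\varepsilon s}$.
\end{defn}

We have $\|g^{-1}\|=\|g\|$ and $\|gh\|\leq\|g\|+\|h\|$. Hence $s\to_\varepsilon t$ and $t\to_{\varepsilon'}t'$ together imply $s\to_{\varepsilon+\varepsilon'}t'$.

We will use the following two classical theorems.

\begin{thm}[Effros \cite{Ef}]\label{thm: Effros}
Let a Polish group $H$ act continuously on a Polish space, and let $t$ be a point with a nonmeager orbit. Then $h\mapsto ht$ is an open map from $H$ onto $Ht$.
\end{thm}

In particular, suppose that $G$ is $n$-transitive and $t\in X^{(l)}$ with $l\leq n$. Then every $U_\varepsilon t$ is a neighbourhood of $t$. Consequently, if $s_k\to t$ and $t_k\to t$, there are $u_k\to\Id$ in $G$ with $u_ks_k=t_k$ for all large $k$.

\begin{thm}[Tits \cite{Ti}; see {\cite[Section 3]{Kr}}]\label{thm: Tits}
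Suppose that $G$ is locally compact and $2$-transitive. Then $G$ is a Lie group. Its identity component is a simple group of real rank one acting on its boundary sphere, or the little projective group of a projective space acting on the points. If $G$ is $3$-transitive, then $X$ is a sphere and $G$ is the M\"obius group or its identity component.
\end{thm}

The next lemma is a standard Baire category argument; compare \cite{KR}.

\begin{lemma}\label{lemma: Baire}
Let $t\in X^m$ be such that $U_\varepsilon t$ is somewhere dense for every $\varepsilon>0$. Then $Gt$ is comeager in a $G$-invariant open set containing $t$. If every orbit in $X^{(m)}$ contains such a tuple, then all orbits in $X^{(m)}$ are open.
\end{lemma}
\begin{proof}
Suppose that $Gt$ is covered by closed nowhere dense sets $F_i$, $i<\omega$. The closed sets $\{g\mid gt\in F_i\}$ cover $G$, so one of them contains a set $gU_\varepsilon$. Then $U_\varepsilon t\subseteq g^{-1}F_i$ is nowhere dense, a contradiction. Thus $Gt$ is nonmeager. Being analytic, it is comeager in a nonempty open set $W$, and hence in $GW$. This set contains $t$ because $Gt$ meets $W$.

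Under the last assumption we may take $W\subseteq X^{(m)}$. Every orbit contained in $GW$ is then nonmeager, so it meets $Gt$. Hence $Gt=GW$.
\end{proof}

The passage from finite tuples to countable dense sets is the back-and-forth argument of \cite{U78}. We include it in the form that we need.

\begin{lemma}\label{lemma: back and forth}
Suppose that $G$ has a comeager orbit $O_m\subseteq X^{(m)}$ for every $m$. Let $D,E\subseteq X$ be countable dense sets such that, for every $m$, all $m$-tuples of distinct points of $D$, and likewise of $E$, belong to $O_m$. Then $gD=E$ for some $g\in G$.
\end{lemma}
\begin{proof}
Fix a complete compatible metric on $G$. We construct $g_k\in G$ and an increasing sequence of finite sets $F_k\subseteq D$ with $g_kF_k\subseteq E$. We require that $g_{k+1}$ agrees with $g_k$ on $F_k$ and is within $2^{-k}$ of $g_k$. Start with $g_0=\Id$ and $F_0=\varnothing$.

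Given $x\in D\setminus F_k$, choose $e\in E\setminus g_kF_k$ close to $g_kx$. The tuples $(g_kF_k,g_kx)$ and $(g_kF_k,e)$ lie in the same comeager orbit. By Theorem \ref{thm: Effros}, if $e$ is close enough, the first is sent to the second by some $u\in G$ as close to $\Id$ as we wish. Put $g_{k+1}=ug_k$ and $F_{k+1}=F_k\cup\{x\}$. If instead $e\in E\setminus g_kF_k$ is given, choose $x\in D\setminus F_k$ with $g_kx$ close to $e$ and proceed in the same way. Alternating the two steps exhausts $D$ and $E$, and $g=\lim g_k$ is as required.
\end{proof}

We now show that the degree of transitivity goes up as soon as one point can be moved slightly while $n$ other points stay approximately fixed. Up to $n-2$ of these other points may be in special position.

\begin{lemma}\label{lemma: criterion}
Suppose that $X$ is not a circle and $G$ is $n$-transitive. Let $0\leq l\leq n-2$ and $p=(p_0,\ldots,p_l)\in X^{(l+1)}$. Assume that for every $\varepsilon>0$ there are a tuple $a=(a_0,\ldots,a_l)$ and a point $a_0'\neq a_0$ such that:
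\begin{enumerate}
\item $d(a_i,p_i)<\varepsilon$ for all $i$, and $d(a_0',p_0)<\varepsilon$;
\item whenever $y\in X^{n-l}$ and $(p,y)$ is $\varepsilon$-separated,
$$(a_0,a_1,\ldots,a_l,y)\to_\varepsilon(a_0',a_1,\ldots,a_l,y).$$
\end{enumerate}
Then $G$ is $(n+1)$-transitive.
\end{lemma}
\begin{proof}
Every orbit in $X^{(n+1)}$ contains a tuple $t=(p,y^0)$. Let $\eta>0$ be so small that $t$ is $10\eta$-separated. We show that $\overline{U_{5\eta}t}$ has nonempty interior.

By Theorem \ref{thm: Effros}, for a small enough $\varepsilon<\eta$ the corresponding tuple $a$ equals $gp$ with $g\in U_\eta$. Write $gt=(a,y)$. Let $u\in U_\eta$ fix every entry of $a$. Each entry of $u^{-1}y$ is within $2\eta$ of the corresponding entry of $y^0$, so (2) applies to $u^{-1}y$. Applying in turn $g$, $u^{-1}$, the move in (2) and $u$, we get
$$t\to_{4\eta}(ua_0',w),\qquad\text{where } w=(a_1,\ldots,a_l,y)\in X^{(n)}.$$
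The tuple $(a,a_0')$ has $l+2\leq n$ distinct entries. By Theorem \ref{thm: Effros}, as $u$ varies the points $ua_0'$ cover a ball $B(a_0',2r)$ with $0<r<\eta$. For $v\in U_r$ we have $vB(a_0',2r)\supseteq B(a_0',r)$. Therefore
$$\overline{U_{5\eta}t}\supseteq B(a_0',r)\times U_rw,$$
and $U_rw$ is a neighbourhood of $w$. By Lemma \ref{lemma: Baire}, all orbits in $X^{(n+1)}$ are open.

It follows that the pointwise stabilizer of an $n$-element set $F$ has open orbits in $X\setminus F$. It remains to see that $X\setminus F$ is connected. If it is not, then by $n$-transitivity every $n$-element set separates $X$. A continuum with this property is a finite graph \cite[Chapter IX]{Na}, and the only homogeneous finite graph is the circle.
\end{proof}

\section{Kernels of Limits of Homeomorphisms}

We compactify $G$ inside the space of closed relations on $X$, as in \cite{Us}. For relations $Z,Z'$ on $X$ and $g\in G$ we write
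\begin{align*}
Z(x)&=\{y\mid(x,y)\in Z\},\qquad gZ=\{(gx,gy)\mid(x,y)\in Z\},\\
ZZ'&=\{(x,z)\mid(x,y)\in Z\text{ and }(y,z)\in Z'\text{ for some }y\}.
\end{align*}

\begin{defn}
Let $Y\subseteq X^2$ be a Hausdorff limit of graphs of elements of $G$. The relation
$$K(Y)=\{(x,y)\mid Y(x)\cap Y(y)\neq\varnothing\}$$
is called a \emph{kernel}.
\end{defn}

This agrees with the definition in the introduction. Kernels are closed, reflexive and symmetric. If $Z$ is the kernel of $(g_k)$ and $g\in G$, then $gZ$ is the kernel of $(g_kg^{-1})$, and $\|gZ\|\leq\|Z\|+2\|g\|$.

\begin{lemma}\label{lemma: small kernels}
Suppose that $G$ is $2$-transitive and not locally compact. For all $x\in X$ and $\varepsilon>0$ there are a point $b$ and a neighbourhood $O$ of $x$ such that, for every $x'\in O$, the pair $(x',b)$ lies in a kernel $Z$ with $\|Z\|<\varepsilon$.
\end{lemma}
\begin{proof}
The set $\{g\in G\mid\|g\|\leq1/m\}$ is closed and symmetric. If it were equicontinuous, it would be a compact neighbourhood of $\Id$ by the Arzel\`a--Ascoli theorem. So it contains elements $g_k$ for which there are points $p_k,q_k$ with $d(p_k,q_k)\to0$ and $\inf_kd(g_kp_k,g_kq_k)>0$. A subsequence of $(g_k^{-1})$ then has a kernel $Z_m$ with $\|Z_m\|\leq2/m$ that contains a pair $(a_m,b_m)$ of distinct points.

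Pass to a subsequence along which $a_m$ converges to a point $a$, and choose $f\in G$ with $fa=x$. By Theorem \ref{thm: Effros} there are $u_m\to\Id$ with $u_mfa_m=x$. Since $f$ is uniformly continuous, $\|u_mfZ_m\|\to0$. We thus obtain a kernel $Z$ with $\|Z\|<\varepsilon/3$ containing a pair $(x,b)$ with $b\neq x$.

By Theorem \ref{thm: Effros} for pairs, for every $x'$ near $x$ there is $u\in U_{\varepsilon/3}$ with $ux=x'$ and $ub=b$. The kernel $uZ$ is as required.
\end{proof}

\begin{defn}
Let $Z$ be a closed relation and $s,t\in X^m$. We write $s\Rightarrow_Zt$ if there are $h_k\in G$ such that $h_ks\to t$ and, for every sequence $(z_k)$ in $X$, all accumulation points of $(z_k,h_kz_k)$ lie in $Z$.
\end{defn}

\begin{remark}\label{remark: composition}
If $s\Rightarrow_Zt$ and $\|Z\|<\varepsilon$, then $s\to_\varepsilon t$ by compactness. Moreover $s\Rightarrow_Zt$ and $t\Rightarrow_{Z'}t'$ together imply $s\Rightarrow_{ZZ'}t'$. To see this, let $(h_k)$ and $(h_k')$ be witnesses, and choose $i_k\geq k$ so that $h_k'h_{i_k}s$ is within $1/k$ of $h_k't$. Then $(h_k'h_{i_k})$ witnesses the composite move.
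\end{remark}

The following proposition is the basic tool of the paper. It says that $n$ points can be moved independently along a kernel, while any further point stays related to its initial position.

\begin{prop}\label{prop: flexible}
Suppose that $G$ is $n$-transitive and $Z$ is a kernel. Let $a,b\in X^n$ satisfy $(a_i,b_i)\in Z$ for all $i$, and $(a_i,a_j)\notin Z$ for all $i\neq j$. Then for every $z\in X$ there is $z'\in Z(z)$ with $(a,z)\Rightarrow_Z(b,z')$.
\end{prop}
\begin{proof}
Write $Z=K(Y)$, where the graphs of $g_k$ converge to $Y$, and choose $p_i\in Y(a_i)\cap Y(b_i)$. Since $(a_i,a_j)\notin Z$ for $i\neq j$, both $a$ and $p$ belong to $X^{(n)}$. Hausdorff convergence gives tuples $a^k\to a$ and $b^k\to b$ with $g_ka^k\to p$ and $g_kb^k\to p$. By Theorem \ref{thm: Effros} there are $u_k,v_k\to\Id$ such that $u_ka=a^k$ and $v_kg_ka^k=g_kb^k$ for large $k$. Put
$$h_k=g_k^{-1}v_kg_ku_k.$$
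Then $h_ka=b^k\to b$.

Suppose that $(z_k,h_kz_k)\to(x,x')$ along a subsequence. We may assume that $g_ku_kz_k$ converges to a point $w$. Since $u_kz_k\to x$, we have $(x,w)\in Y$. Also $g_kh_kz_k=v_kg_ku_kz_k\to w$, so $(x',w)\in Y$. Hence $(x,x')\in Z$. Finally, pass to a subsequence along which $h_kz$ converges, and let $z'$ be the limit.
\end{proof}

\section{Stable Points and High Transitivity}

To apply Lemma \ref{lemma: criterion} we need the point $z$ of Proposition \ref{prop: flexible} to stay almost fixed. We will use an unstable point to enlarge a tiny kernel to a definite size. A stable point then supplies a place where the enlarged kernel is still tiny.

\begin{example}\label{ex: attracting}
A fixed point $a$ of $\gamma\in\Homeo(X)$ is \emph{attracting} if $\gamma^j\to a$ uniformly on a neighbourhood of $a$. Such a point is stable, and we claim that $\gamma$ also has an unstable point. Otherwise the open set of points whose orbits converge to $a$ would be closed, hence equal to $X$. By equicontinuity the convergence would be uniform on $X$, which is impossible since each $\gamma^j$ is surjective.
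\end{example}

\begin{lemma}\label{lemma: flat kernels}
Suppose that $G$ is $2$-transitive and not locally compact, and that $\gamma\in G$ has a stable point and an unstable point. Then for every $\varepsilon>0$ there are kernels $Z_k$, pairs $(x_k,x_k')\in Z_k$ and points $a_k$ such that:
\begin{enumerate}
\item $\|Z_k\|<\varepsilon$ for all $k$, and $\diam Z_k(a_k)\to0$;
\item $(x_k,x_k',a_k)$ converges to a triple $(x,x',a)$ with $x\neq x'$ and $d(x,a)\geq\frac14\diam X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ be stable and $q$ unstable. There is $c>0$ such that every neighbourhood of $q$ contains a point $q'$ with $d(\gamma^jq,\gamma^jq')>2c$ for some $j\geq0$. Choose $0<\varepsilon'<\min\{c,\varepsilon\}$ such that $d(y,y')<\varepsilon'$ implies $d(\gamma y,\gamma y')<\varepsilon$.

Fix $k\geq1$. By stability there is $0<\theta<\varepsilon'$ such that $d(s,s')<\theta$ implies $d(\gamma^js,\gamma^js')<1/k$ for all $j\geq0$. Apply Lemma \ref{lemma: small kernels} to $q$ and $\theta$ to get $b$ and $O$. Choose $q'\in O$ and $j$ with $d(\gamma^jq,\gamma^jq')>2c$. One of the pairs $(q,b)$ and $(q',b)$ is sent by $\gamma^j$ to a pair of points at distance greater than $c$. So there is a kernel $N$ with $\|N\|<\theta$ and $\|\gamma^jN\|>c$.

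Let $i$ be least with $\|\gamma^iN\|\geq\varepsilon'$, and note that $i\geq1$. Put $Z_k=\gamma^iN$ and $s_k=\gamma^is$. By the choice of $\varepsilon'$ and $\theta$,
$$\varepsilon'\leq\|Z_k\|<\varepsilon,\qquad Z_k(s_k)=\gamma^i(N(s))\subseteq B(s_k,1/k).$$

Pass to a subsequence along which $s_k$ converges to a point $s_\infty$ and $Z_k$ converges to a closed relation $Z$ in the Hausdorff metric. Since $\|Z\|\geq\varepsilon'$, the relation $Z$ contains a pair of distinct points. Put $r=\frac14\diam X$. There are two cases.

\textbf{Case 1:} $Z$ contains a pair $(x,x')$ with $x\neq x'$ and $d(x,s_\infty)\geq r$. Take this pair, and let $a_k=s_k$ and $a=s_\infty$.

\textbf{Case 2:} every $(x,x')\in Z$ with $x\neq x'$ satisfies $d(x,s_\infty)<r$. Take any such pair, and a point $a$ with $d(a,s_\infty)\geq2r$. Then $d(x,a)\geq r$ and $Z(a)=\{a\}$. The latter implies $\diam Z_k(a)\to0$, so we let $a_k=a$.

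In both cases Hausdorff convergence gives $(x_k,x_k')\in Z_k$ tending to $(x,x')$.
\end{proof}

\begin{prop}\label{prop: step}
Suppose that $X$ is not a circle, that $G$ is not locally compact, and that some element of $G$ has a stable point and an unstable point. If $G$ is $n$-transitive and $n\geq3$, then $G$ is $(n+1)$-transitive.
\end{prop}
\begin{proof}
Fix $\varepsilon>0$ and take the data given by Lemma \ref{lemma: flat kernels}. We claim that
\begin{equation}\label{eq: move}
(x,a,y)\to_{2\varepsilon}(x',a,y)
\end{equation}
for every $y\in X^{n-1}$ such that $(x,a,y)$ is $2\varepsilon$-separated.

Choose $u_k\to\Id$ with $u_kx=x_k$ and $u_ka=a_k$, and put $y^k=u_ky$. For large $k$ the $n$-tuple $(x_k,y^k)$ is $\varepsilon$-separated, so no two of its entries are related by $Z_k$. Apply Proposition \ref{prop: flexible} with $a_k$ as the extra point. It gives $a_k'\in Z_k(a_k)$ such that
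$$(x_k,a_k,y^k)\Rightarrow_{Z_k}(x_k',a_k',y^k).$$
Hence $(x,a,y)\to_{2\varepsilon}(x_k',a_k',y^k)$ for large $k$. Since $\diam Z_k(a_k)\to0$, the tuples on the right converge to $(x',a,y)$. This proves \eqref{eq: move}.

Now let $\varepsilon$ tend to $0$ along a sequence for which the corresponding pairs $(x,a)$ converge to a pair $p=(p_0,p_1)$. Then $d(p_0,p_1)\geq\frac14\diam X$. The points $x'$ also converge to $p_0$, because $d(x,x')\leq\varepsilon$. By \eqref{eq: move}, the assumptions of Lemma \ref{lemma: criterion} hold with $l=1$. This value of $l$ is allowed since $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $G$ is locally compact, then (1) holds by Theorem \ref{thm: Tits}. Otherwise $G$ is highly transitive by Proposition \ref{prop: step} and induction. Lemma \ref{lemma: back and forth}, applied with $O_m=X^{(m)}$, gives the rest of (2).
\end{proof}

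\begin{proof}[Proof of Corollary \ref{cor: main}]
Spheres, including the circle, are countable dense homogeneous, so assume that $X$ is not a sphere. By \cite{U75}, the homeomorphism group of an $n$-homogeneous continuum other than the circle is $n$-transitive. Case (1) is therefore Theorem \ref{thm: main} for $G=\Homeo(X)$. Case (2) reduces to (1) by Example \ref{ex: attracting}. A loxodromic element of a convergence group has an attracting fixed point, and an infinite hyperbolic group acts on its boundary as a convergence group with loxodromic elements; see \cite{Bo}. So (3) reduces to (2).
\end{proof}

\begin{remark}
The group of affine homeomorphisms of the Cantor group $(\mathbb Z/2)^\omega$ is closed, $3$-transitive and not locally compact. It preserves the closed nowhere dense relation $x+y+z+w=0$. A proof of Theorem \ref{thm: main} without the assumption on stable points would therefore need connectedness already to obtain open orbits, whereas our argument does not use it until after that step.
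\end{remark}

\section{Doubly Transitive Groups}

In this section we use kernels to prove the two results that require only $2$-transitivity.

\subsection{Invariant Measures}

\begin{defn}
For $x,x'\in X$ we write $x\approx_\varepsilon x'$ if, for every finite family $\mathcal A$ of nonempty open sets, there is $h\in U_\varepsilon$ with $hx=x'$ and $hA\cap A\neq\varnothing$ for all $A\in\mathcal A$.
\end{defn}

This relation is symmetric. Moreover $x\approx_\varepsilon x'$ and $x'\approx_{\varepsilon'}x''$ imply $x\approx_{\varepsilon+\varepsilon'}x''$: if $h$ witnesses the first relation for $\mathcal A$, follow it by a witness of the second for the family $\{hA\cap A\mid A\in\mathcal A\}$.

\begin{lemma}\label{lemma: recurrence}
Suppose that $G$ is transitive and preserves a Borel probability measure $\mu$. If $(x,b)$ lies in a kernel $Z$ with $\|Z\|<\varepsilon$, then $x\approx_\varepsilon b$.
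\end{lemma}
\begin{proof}
By transitivity $\mu$ has full support. Write $Z=K(Y)$, where the graphs of $g_k$ converge to $Y$, and let $p\in Y(x)\cap Y(b)$. By Theorem \ref{thm: Effros} we can multiply $g_k$ on both sides by elements tending to $\Id$ to get $f_k$ with $f_kx=p$. In the same way we get $f_k'$ with $f_k'b=p$. The graphs of $f_k$ and of $f_k'$ still converge to $Y$.

Let $T_g\varphi=\varphi\circ g^{-1}$ be the unitary representation of $G$ on $L^2(\mu)$, which is strongly continuous. After passing to a subsequence, $T_{g_k}$ converges weakly to an operator $P$. Then $T_{f_k}$ and $T_{f_k'}$ also converge weakly to $P$. For every nonempty open set $A$ we obtain
$$\lim_i\lim_j\mu(f_jA\cap f_i'A)=\|P1_A\|_2^2\geq\Bigl(\int P1_A\,d\mu\Bigr)^2=\mu(A)^2>0.$$

Given $\mathcal A$, choose $i$ large and then $j$ large, and put $h=(f_i')^{-1}f_j$. Then $hx=b$, and $hA\cap A\neq\varnothing$ for all $A\in\mathcal A$. As $i,j\to\infty$ the graphs of these maps accumulate only inside $K(Y)$, so we can also ensure that $\|h\|<\varepsilon$.
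\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: measure}]
By transitivity the invariant measure has full support and no atoms, so no element of $G$ has an attracting fixed point. Every group in Theorem \ref{thm: Tits} has such an element. Hence $G$ is not locally compact.

By Lemmas \ref{lemma: small kernels} and \ref{lemma: recurrence}, for every $\varepsilon>0$ each point has a neighbourhood in which any two points are related by $\approx_\varepsilon$. Since $X$ is connected and $U_C=G$ for $C>\diam X$, any two points of $X$ are related by $\approx_C$.

Suppose that $A_1,\ldots,A_m$ and $B_1,\ldots,B_m$ are nonempty open sets, and that $x\approx_\varepsilon x'$ whenever $x\in A_i$ and $x'\in B_i$ for the same $i$. We claim that $U_{m\varepsilon}\prod A_i$ meets $\prod B_i$. Choose $h\in U_\varepsilon$ such that $hA_1$ meets $B_1$, and $hA_j$ meets $A_j$ for $j\neq1$. Replace $A_1$ by $hA_1\cap B_1$, and each other $A_j$ by $hA_j\cap A_j$. The new product is contained in the image under $h$ of the old one. Repeating this for the remaining coordinates proves the claim.

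It follows that $G$ is topologically transitive on $X^m$. It also follows that, for every $\varepsilon>0$, the space $X^m$ is covered by finitely many open sets $Q$ such that $U_\varepsilon W$ is dense in $Q$ for every nonempty open $W\subseteq Q$. Let $W$ range over a countable base and $\varepsilon$ over the positive rationals. We find that for comeager many $t\in X^m$ all the sets $U_\varepsilon t$ are somewhere dense. By Lemma \ref{lemma: Baire}, the orbit of such a $t$ is comeager in a nonempty invariant open set, which is dense by topological transitivity. So there is a comeager orbit $O_m$, necessarily contained in $X^{(m)}$.

For comeager many sequences in $X^\omega$ the range is dense and, for all $m$, every $m$-tuple of terms with distinct indices lies in $O_m$. Lemma \ref{lemma: back and forth} completes the proof.
\end{proof}

\subsection{Chains of Kernels}

The last proof rests on the observation that one application of Proposition \ref{prop: flexible} can correct the positions of two points while disturbing only one.

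\begin{lemma}\label{lemma: two for one}
Suppose that $G$ is $n$-transitive with $n\geq2$, and let $Z$ be a symmetric relation that is a composition of finitely many kernels. Let $s\geq1$, $(x,x')\in Z^s$ and $y\in X^n$, and assume that $(x',y)$ is $5\|Z^s\|$-separated. Then $(x,y)\Rightarrow_{Z^{2s}}t$ for some tuple $t$ whose entries are within $\|Z\|$ of the corresponding entries of $(x',y)$.
\end{lemma}
\begin{proof}
We first describe a single move. Let $w\in X^{n+1}$ be $3\|Z\|$-separated, choose an index $i$, and choose $w_j'\in Z(w_j)$ for each $j\neq i$. Then $w\Rightarrow_Zw'$ for some $w_i'\in Z(w_i)$. This follows by applying Proposition \ref{prop: flexible} to the factors of $Z$ one after another and using Remark \ref{remark: composition}. Indeed, the factors are reflexive, so each intermediate tuple is within $\|Z\|$ of $w$ and hence is $\|Z\|$-separated. We call $i$ the \emph{free index} of the move.

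Regard $Z$ as a graph on $X$. For a tuple $w$ indexed by $0,\ldots,n$, let $e_j$ be the distance in this graph from $w_j$ to the $j$th entry of $(x',y)$. We start from $w=(x,y)$, where $e_0\leq s$ and all other $e_j$ vanish. In each move the free index is one of $0,1,2$. Every other entry takes one step towards its target, or stays there if it has arrived. Thus only $e_0,e_1,e_2$ can ever be positive. As long as $e=e_0+e_1+e_2\geq2$, we choose the free index as follows.
\begin{itemize}
\item If two of $e_0,e_1,e_2$ are positive, the remaining index is free. Then $e$ drops by at least $1$.
\item If only one of them is positive, one of the other two indices is free. Then either $e$ drops, or $e$ is unchanged and two of $e_0,e_1,e_2$ are positive after the move.
\end{itemize}
We have $e\leq s$ throughout. So every entry stays within $\|Z^s\|$ of its target, and the tuple stays $3\|Z\|$-separated, as the moves require. After at most $2s$ moves we have $e\leq1$, and Remark \ref{remark: composition} gives the conclusion.
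\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: chains}]
Let $n\geq2$ be such that $G$ is $n$-transitive but not $(n+1)$-transitive, and suppose that the conclusion fails for some value $c>0$. Replacing each $Z_1\cdots Z_r$ by $Z_1\cdots Z_rZ_r\cdots Z_1$, we obtain symmetric compositions of kernels $R_k$ such that $\|R_k\|\to0$, while $\|R_k^s\|>c$ for some $s$ depending on $k$.

Fix $0<\varepsilon<c$, and let $s_k$ be least with $\|R_k^{s_k}\|\geq\varepsilon$. For large $k$ we have $\|R_k^{s_k}\|<2\varepsilon$, and hence $\|R_k^{2s_k}\|<4\varepsilon$. Choose $(x_k,x_k')\in R_k^{s_k}$ with $d(x_k,x_k')\geq\varepsilon$. After passing to a subsequence, these pairs converge to a pair $(x,x')$ with $\varepsilon\leq d(x,x')\leq2\varepsilon$.

Let $y\in X^n$ be such that $(x,y)$ is $20\varepsilon$-separated, and choose $u_k\to\Id$ with $u_kx=x_k$. For large $k$, Lemma \ref{lemma: two for one} applies to $R_k$, the pair $(x_k,x_k')$ and the tuple $u_ky$. It gives $(x,y)\to_{5\varepsilon}t_k$, where $t_k$ is within $\|R_k\|$ of $(x_k',u_ky)$. In the limit,
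$$(x,y)\to_{5\varepsilon}(x',y).$$

Finally let $\varepsilon$ tend to $0$ along a sequence for which the points $x$ converge to a point $p_0$. Lemma \ref{lemma: criterion}, with $l=0$, shows that $G$ is $(n+1)$-transitive, a contradiction.
\end{proof}

\begin{remark}
Let $X$ be a $2$-homogeneous continuum that is not countable dense homogeneous. It is not a manifold, so $\Homeo(X)$ is not locally compact by Theorem \ref{thm: Tits}. By Lemma \ref{lemma: small kernels} and connectedness, for every $\delta>0$ the kernels with $\|Z\|<\delta$ together generate the equivalence relation $X\times X$. On the other hand, by Theorem \ref{thm: chains}, any fixed number of sufficiently small kernels generate a relation with small classes. We do not know whether these two properties can hold together. If they cannot, Ungar's problem has a positive answer.
\end{remark}

\end{document}
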